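\documentclass[11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjectureF}{Conjecture F}
\DeclareMathOperator{\rev}{rev}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\any}{\,{*}\,}
\newcommand{\bu}{{\bullet}}

\title{Order-preserving Gray codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of listing all subsets of an $n$-element set, starting with the empty set and adding or removing one element in each step, so that every set comes after all of its proper subsets, except possibly one that follows it immediately.
Felsner and Trotter conjectured in 1995 that such a listing exists for every~$n$.
We prove their conjecture for all $n\geq 130$.
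For these~$n$, this determines the maximum length of an $\alpha$-sequence exactly.
It also shows that the diagram of an interval order of large height~$H$ can be colored with $1+\lceil\log_2 H\rceil$ colors.
The proof is constructive.
Its main tool is a partition of the hypercube into paths between consecutive levels, whose first and last vertices form two chains that can be chosen almost arbitrarily.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Gray code} is a listing of all subsets of an $n$-element set in which consecutive sets differ in exactly one element.
Equivalently, it is a Hamilton path in the \emph{$n$-cube}~$Q_n$, the graph whose vertices are these subsets and whose edges join sets that differ in one element.
The classical example is the binary reflected Gray code, and a large literature deals with Gray codes that have further properties; see~\cite{Sav97,Knu11,Mut23}.

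Some of the hardest of these problems come from viewing~$Q_n$ as the diagram of the Boolean lattice, whose \emph{$k$th level} consists of the sets of size~$k$.
The best-known one asks for a Hamilton cycle through the two middle levels in odd dimension, and it was solved by M\"utze~\cite{Mut16}.
Gregor, J\"ager, M\"utze, Sawada and Wille~\cite{GJMSW22} treated the four middle levels and related such questions to chain decompositions, and Gregor, Mi\v{c}ka and M\"utze~\cite{GMM23} settled the case of any even number of middle levels.
In a related direction, Savage and Winkler~\cite{SW95} found a Gray code that sweeps through the lattice from bottom to top, completing level~$k$ before it enters level~$k+2$.

The subject of this paper is a stronger requirement, in which the Gray code has to respect inclusion itself and not only the sizes of the sets.
For $n\geq 2$ a Gray code must sometimes remove an element, so it cannot be a linear extension of the lattice.
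One can ask that these steps be the only violations.
A Gray code $S_1,S_2,\ldots,S_{2^n}$ is called \emph{order-preserving} if $S_1=\emptyset$ and
\begin{equation}
\label{eq:op}
  S_j\subsetneq S_i \ \text{ and } \ j>i \quad\text{ imply }\quad j=i+1.
\end{equation}
An example for $n=4$ is
\[
  \emptyset,\ 1,\ 12,\ 2,\ 23,\ 3,\ 34,\ 4,\ 24,\ 124,\ 14,\ 134,\ 13,\ 123,\ 1234,\ 234.
\]
Felsner and Trotter~\cite{FT95} arrived at these listings, which are also known as monotone Hamiltonian paths, from a coloring problem for interval orders; see also~\cite{Tro97,ST14}.

\begin{conjectureF}[Felsner and Trotter]
For any $n\geq 1$, the $n$-cube has an order-preserving Gray code.
\end{conjectureF}

The conjecture has been confirmed by computer for small~$n$, and Bir\'o and Howard~\cite{BH09} constructed the part of such a path that covers the first three levels.
To our knowledge, it was not known to hold for infinitely many~$n$.

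\subsection{Our results}

We prove Conjecture~F in all but finitely many dimensions.

\begin{theorem}
\label{thm:main}
For any $n\geq 130$, the $n$-cube has an order-preserving Gray code.
\end{theorem}

The proof needs no computer assistance.
We have not optimized the constant~130, and we do not settle the conjecture for smaller~$n$.

The original question of Felsner and Trotter was the following.
An \emph{$\alpha$-sequence} of length~$H$ is a sequence $A_1,\ldots,A_H$ of nonempty sets such that, with $A_0:=\emptyset$, we have $A_j\not\subseteq A_{i-1}\cup A_i$ for all $1\leq i<j\leq H$.
How long can such a sequence be on $n$ elements?
They constructed sequences of length $2^{n-2}+\lfloor (n-1)/2\rfloor$ and proved an upper bound about twice as large.
We show that the upper bound is the truth.

\begin{theorem}
\label{thm:alpha}
For any $n\geq 130$, the maximum length of an $\alpha$-sequence of subsets of an $n$-element set is $2^{n-1}+\lfloor (n-1)/2\rfloor$.
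\end{theorem}

It was also shown in~\cite{FT95} that the diagram of an interval order of height~$H$ may need $1+\lceil\log_2 H\rceil$ colors, and that $2+\lceil\log_2 H\rceil$ colors always suffice.
For large heights we remove the extra color.

\begin{corollary}
\label{cor:color}
The diagram of any interval order of height $H>2^{128}$ has chromatic number at most $1+\lceil\log_2 H\rceil$.
\end{corollary}

Both statements follow from Theorem~\ref{thm:main} by arguments that go back to~\cite{FT95}.
They are short and explain where condition~\eqref{eq:op} comes from, so we include them here.

\begin{proof}[Proof of Theorem~\ref{thm:alpha} and Corollary~\ref{cor:color}]
In an $\alpha$-sequence, the intervals $\{X: A_i\subseteq X\subseteq A_{i-1}\cup A_i\}$, $1\leq i\leq H$, are pairwise disjoint and do not contain~$\emptyset$.
As $A_i\not\subseteq A_{i-1}$, the $i$th interval has at least $2+|A_{i-1}|-|A_i|$ members.
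Summing over~$i$ gives $2^n-1\geq 2H-n$, which is the upper bound.

Now take an order-preserving Gray code and delete every set that is followed by a smaller one.
By~\eqref{eq:op}, no two consecutive sets are deleted.
Let $A_0=\emptyset,A_1,\ldots,A_H$ be the remaining sets.
The union $A_{i-1}\cup A_i$ is either~$A_i$ or the deleted set just before it, so none of its subsets comes after~$A_i$.
Hence we have an $\alpha$-sequence.
The last set of the Gray code has some size $s\geq n-1$, and we deleted $(2^n-1-s)/2$ sets.
Thus $H=2^{n-1}+(s-1)/2$, which matches the upper bound.

For the corollary, put $n:=1+\lceil\log_2 H\rceil$, take an $\alpha$-sequence of length~$H$ on $n$ colors, and put $A_{-1}:=\emptyset$.
Represent the order by closed intervals.
Let $p_1$ be the smallest right endpoint, and let $p_{i+1}$ be the smallest right endpoint of an interval that lies entirely to the right of~$p_i$.
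This defines at most $H$ points, and every interval contains at least one of them.
Give an interval that contains exactly $p_l,\ldots,p_r$ a color from $A_r\setminus(A_{l-2}\cup A_{l-1})$.
If it is covered by an interval containing exactly $p_{l'},\ldots,p_{r'}$, then $r\in\{l'-2,l'-1\}$, so the two colors differ.
\end{proof}

Our main tool is a result about path partitions of the cube.
A \emph{zigzag} on level~$k$ is a path $(U_1,L_1,U_2,L_2,\ldots,U_r,L_r)$ with $r\geq 1$, $|U_i|=k+1$ and $|L_i|=k$, such that $L_j\subset U_i$ only if $j\leq i$.
We call the~$U_i$ its \emph{upper} vertices and the~$L_i$ its \emph{lower} vertices.
A \emph{system} on an $m$-element ground set~$V$ consists of disjoint zigzags $Z_0,\ldots,Z_{m-1}$ of subsets of~$V$, where $Z_k$ is on level~$k$.
Sets that lie on none of the zigzags are \emph{omitted}, and the system is \emph{complete} if no set is omitted.

An ordering $\pi=(\pi_1,\ldots,\pi_m)$ of~$V$ describes the maximal chain formed by the sets $\pi[k]:=\{\pi_1,\ldots,\pi_k\}$.
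A system goes \emph{from $\pi$ to $\omega$} if $Z_k$ starts at $\pi[k+1]$ and ends at $\omega[k]$ for every~$k$.
We call the pair $(\pi,\omega)$ \emph{compatible} if $\omega_1=\pi_m$ and $\omega_2\neq\pi_{m-1}$.

\begin{theorem}
\label{thm:flex}
For any $m\geq 12$ and any compatible pair $(\pi,\omega)$ of orderings of an $m$-element set, there is a complete system from~$\pi$ to~$\omega$.
\end{theorem}

\subsection{Related work}

Both~\cite{FT95} and~\cite{SW95} used their listings to find long cycles in the two middle levels, two decades before that problem was solved.
Streib and Trotter~\cite{ST14} discuss Conjecture~F alongside the middle levels problem, and they construct a Hamilton cycle in~$Q_n$ that can be cut into symmetric chains.
The proofs in~\cite{Mut16,GJMSW22,GMM23} first cover the graph by paths between consecutive levels and then link these paths by local changes.
We follow this general plan.
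The additional difficulty is that~\eqref{eq:op} is not a local condition: moving one set to an earlier position places demands on all of its subsets.

\subsection{Proof ideas}

An order-preserving Gray code never takes two downward steps in a row, so it climbs through the levels along zigzags.
We therefore have to cover the cube by zigzags, and to connect the end of each zigzag to the start of the next one.

A complete system is easy to obtain by gluing a smaller system to a relabeled copy of itself.
This recursion is due to Savage and Winkler~\cite{SW95}.
They link the resulting paths by traversing every second one backwards, which in general violates~\eqref{eq:op}.
We keep the direction of the zigzags, except at the very bottom and top, and link them by \emph{connectors} of three or seven vertices.

For this the chain of last vertices has to run close to the chain of first vertices.
Theorem~\ref{thm:flex} provides this control, and all the freedom in it comes from a single system on five elements.
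In addition, the zigzags have to leave out the vertices of the connectors, and they have to visit the subsets of those vertices in time.
We achieve this by cutting the cube into subcubes to which Theorem~\ref{thm:flex} applies.
The argument needs a supply of elements that no connector uses, so it fails near the top of the cube.
There we use the complementary construction.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} introduces two operations on systems.
In Section~\ref{sec:systems} we prove Theorem~\ref{thm:flex} and construct systems in which the roles of certain vertices are prescribed.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Section~\ref{sec:open} lists some open problems.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Sets and sequences}

We abbreviate $X\cup\{x\}$ to $X+x$ and $X\setminus\{x\}$ to $X-x$.
The \emph{facets} of~$X$ are the sets $X-x$ with $x\in X$.
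For a path~$Z$, we write $Z+c$ for the path obtained by adding~$c$ to every vertex.
Concatenation of sequences is denoted by juxtaposition, and $\rev$ denotes reversal.

\subsection{Gluing and duality}

The first operation combines two systems into a system on a larger ground set.

\begin{lemma}
\label{lem:glue}
Let $\cZ=(Z_k)$ and $\cZ'=(Z_k')$ be systems on an $m$-element set~$V$, and let $c\notin V$.
Suppose that the last vertex of~$Z_k$ is the first vertex of~$Z'_{k-1}$ for $1\leq k\leq m-1$.
Then the paths
\[
  Z_0,\qquad Z_k\,(Z'_{k-1}+c)\ \text{ for } 1\leq k\leq m-1,\qquad Z'_{m-1}+c
\]
form a system on $V+c$.
In particular, if $\cZ$ goes from~$\pi$ to~$\beta$ and $\cZ'$ goes from~$\beta$ to~$\gamma$, then we obtain a system from $\pi c$ to $c\gamma$.
\end{lemma}

\begin{proof}
The two parts of each concatenation are joined by an edge that adds~$c$.
Every vertex of the second part contains~$c$, so it is not a subset of any vertex of the first part.
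The first and last vertices can be read off directly.
\end{proof}

We call this \emph{gluing at~$c$}.
It preserves whether a vertex is upper, lower or omitted.
Starting with the zigzag $(\{\pi_1\},\emptyset)$, we see by induction that for every ordering~$\pi$ there is a complete system from~$\pi$ to some ordering.

The \emph{dual} of a path is obtained by complementing all of its vertices and reversing their order.
The dual of a zigzag on level~$k$ is a zigzag on level $m-1-k$, and the complements of upper vertices are lower vertices and vice versa.
Thus every system has a dual system.
The dual of a system from~$\pi$ to~$\omega$ goes from $\rev(\omega)$ to $\rev(\pi)$.
Note also that property~\eqref{eq:op} is invariant under taking duals.

\section{Systems between two chains}
\label{sec:systems}

\subsection{Proof of Theorem~\ref{thm:flex}}

One checks directly that the following paths form a complete system on $\{1,\ldots,5\}$:
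\begin{equation}
\label{eq:five}
\begin{aligned}
Z_0&=(1,\emptyset),\\
Z_1&=(12,\,2,\,23,\,3,\,35,\,5,\,45,\,4),\\Z_2&=(123,\,13,\,135,\,15,\,125,\,25,\,245,\,24,\,234,\,34,\,134,\,14),\\
Z_3&=(1234,\,124,\,1245,\,145,\,1345,\,345,\,2345,\,235),\\
Z_4&=(12345,\,1235).
\end{aligned}
\end{equation}
The last vertices of $Z_1,\ldots,Z_4$ are $4$, $14$, $235$ and $1235$.
This family is closed under complementation, so these sets are also the first vertices of the first four zigzags of the dual system.
Moreover, each of them is fixed by every permutation~$\varphi$ of $\{2,3,5\}$.
We can therefore glue the system~\eqref{eq:five} to its dual, relabeled by~$\varphi$, at the element~6.
This gives a complete system
\begin{equation}
\label{eq:six}
  \text{from }\ (1,2,3,4,5,6)\ \text{ to }\ \big(6,\varphi(5),4,\varphi(3),\varphi(2),1\big).
\end{equation}
Further gluing spreads this freedom over almost all positions.

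\begin{table}[ht]
\caption{Conditions which, together with $\omega_1=\pi_m$, guarantee a complete system from~$\pi$ to~$\omega$.}
\label{tab:rows}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{r|l}
$m$ & conditions \\ \hline
6 & $\omega_3=\pi_4$, \ $\omega_6=\pi_1$ \\
7 & $\omega_2=\pi_1$, \ $\omega_7=\pi_6$, \ $\omega_4\neq\pi_4$ \\
8 & $\omega_2=\pi_6$, \ $\omega_3=\pi_7$, \ $\omega_8\neq\pi_1$ \\
9 & $\{\omega_2,\omega_3,\omega_4\}\cap\{\pi_6,\pi_7,\pi_8\}=\emptyset$, \ $\omega_2\neq\pi_1$, \ $\omega_9\neq\pi_8$ \\
10 & $\{\omega_2,\omega_3\}\cap\{\pi_8,\pi_9\}=\emptyset$, \ $|\{\omega_3,\omega_4,\omega_5\}\cap\{\pi_6,\pi_7,\pi_8\}|\leq 1$ \\
11 & $\{\omega_2,\omega_3,\omega_4\}\cap\{\pi_8,\pi_9,\pi_{10}\}=\emptyset$ \\
$\geq 12$ & $\omega_2\neq\pi_{m-1}$
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:flex}]
We establish the rows of Table~\ref{tab:rows} by induction on~$m$.
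The first row is~\eqref{eq:six}.
Let $m\geq 7$ and let $(\pi,\omega)$ satisfy row~$m$.
By Lemma~\ref{lem:glue}, it suffices to find an ordering~$\beta$ of $\pi[m-1]$ such that both pairs
\[
  \big((\pi_1,\ldots,\pi_{m-1}),\beta\big)\quad\text{and}\quad\big(\beta,(\omega_2,\ldots,\omega_m)\big)
\]
satisfy row $m-1$.
We always take $\beta_1=\pi_{m-1}$ and $\beta_{m-1}=\omega_2$, which are distinct by row~$m$.
Entries that are not specified below are arbitrary.

For $m=7$ take $\beta=(\pi_6,\cdot,\pi_4,\omega_4,\cdot,\pi_1)$.

For $m=8$ take $\beta=(\pi_7,\pi_1,\cdot,\cdot,\cdot,\omega_8,\pi_6)$ with $\beta_4\notin\{\pi_4,\omega_5\}$.

For $m=9$ take $\beta=(\pi_8,\pi_6,\pi_7,\cdot,\cdot,\omega_3,\omega_4,\omega_2)$.

For $m=10$, seven elements remain to be placed.
At least four of them lie outside $A:=\{\pi_6,\pi_7,\pi_8\}$, at least four lie outside $B:=\{\omega_3,\omega_4,\omega_5\}$, and at least six lie outside $A\cap B$.
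So we can choose disjoint triples $\{\beta_2,\beta_3,\beta_4\}$ avoiding~$A$ and $\{\beta_6,\beta_7,\beta_8\}$ avoiding~$B$.
We order them so that $\beta_2\neq\pi_1$ and $\beta_8\neq\omega_{10}$.

For $m=11$, consider all~$\beta$ with $\{\beta_2,\beta_3\}=\{\omega_3,\omega_4\}$ and $\{\beta_8,\beta_9\}=\{\pi_8,\pi_9\}$.
Such an ordering fails only if $\pi_6,\pi_7\in\{\beta_3,\beta_4,\beta_5\}$ or $\omega_5,\omega_6\in\{\beta_6,\beta_7,\beta_8\}$.
Each of these two cases occurs for at most a quarter of the orderings considered, so some ordering works.

For $m=12$, nine elements remain.
Choose $\beta_2,\beta_3,\beta_4$ outside $\{\pi_8,\pi_9,\pi_{10}\}$.
Among the other six elements, choose $\beta_8,\beta_9,\beta_{10}$ outside $\{\omega_3,\omega_4,\omega_5\}$.

For $m\geq 13$ choose $\beta_2\neq\pi_{m-2}$ and $\beta_{m-2}\neq\omega_3$.
\end{proof}

\subsection{Prescriptions and their types}

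A \emph{prescription} on~$V$ is a list of requirements.
Each requirement says that a given set is upper, that it is lower, that it is omitted, or that a given edge lies on a zigzag.
A system \emph{realizes} the prescription if it meets all requirements and omits no further set.
To \emph{reserve} an edge $(X,Y)$ with $X\subset Y$ means to require that $X$ and~$Y$ are omitted and that all facets of~$Y$ other than~$X$ are upper.

Let $\lambda,\sigma,\tau$ be sequences of elements of~$V$, each without repetitions.
A prescription has \emph{type}
\[
  \lambda\any\sigma\to\tau\any
\]
if it is realized by a system from~$\pi$ to~$\omega$ whenever the ordering~$\pi$ begins with~$\lambda$ and ends with~$\sigma$, and the ordering~$\omega$ begins with~$\tau$.
A prescription can have many types, and $\lambda$ is usually empty.
If a prescription has type $\any\sigma\to\tau\any$, then its dual has type $\any\rev(\tau)\to\rev(\sigma)\any$.

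\begin{lemma}
\label{lem:basic}
Let $|V|\geq 15$ and let $u,r,v\in V$ be distinct.
\begin{enumerate}[label=(\roman*)]
\item The empty prescription has type $\any ur\to rv\any$.
\item For distinct $a,b,y\in V\setminus\{u,r\}$, reserving the edge $(\{y\},\{a,y\})$ has type $aby\any ur\to rv\any$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(i) is Theorem~\ref{thm:flex}.
For part~(ii), let $m:=|V|$ and let $\pi,\omega$ be as in the claimed type.
The zigzags $(a,\emptyset)$, $(ab,b)$, $(aby,by)$ form a system from $(a,b,y)$ to $(b,y,a)$ in which the edge is reserved.
We glue complete systems to it at $\pi_4,\pi_5,\ldots,\pi_m$ in turn.
Up to $\pi_{m-3}$ these are arbitrary, and in the last three steps we use Theorem~\ref{thm:flex}.

At $\pi_{m-2}$ we arrange that the system goes to an ordering whose last entry is not~$\omega_2$.
Since $\omega_2\in\pi[m-2]$, at $\pi_{m-1}$ we can then arrange that the last entry is~$\omega_2$ and that the entry before it is not~$\omega_3$.
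This ordering is compatible with $(\omega_2,\ldots,\omega_m)$, so the last step can reach~$\omega$.
\end{proof}

For $c\in V$, the \emph{0-half} of a prescription at~$c$ consists of the requirements on sets without~$c$.
The \emph{1-half} consists of the requirements on sets containing~$c$, with $c$ deleted from them.
Both halves are prescriptions on $V-c$.
We only use these notions when no prescribed edge joins the two halves.

\begin{lemma}
\label{lem:types}
Suppose that the 0-half of a prescription at~$c$ has type $\lambda_0\any\sigma_0\to\tau_0\any$, and that the 1-half has type $\lambda_1\any\sigma_1\to\tau_1\any$.
If $\tau_0$ begins with~$\lambda_1$ and has no entry in common with~$\sigma_1$, then the prescription has type $\lambda_0\any\sigma_0c\to c\tau_1\any$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:glue} with an ordering~$\beta$ that begins with~$\tau_0$ and ends with~$\sigma_1$.
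\end{proof}

We use the following special case repeatedly, and call it \emph{padding with~$g$}.
Suppose that $|V-g|\geq 15$, that the 1-half at~$g$ is empty, and that the 0-half has type $\lambda\any\sigma\to\tau\any$.
Let $u,r,v\in V-g$ be distinct, with $u$ and~$r$ not occurring in~$\tau$.
Then Lemmas~\ref{lem:basic}(i) and~\ref{lem:types} give the type $\lambda\any\sigma g\to grv\any$.

\subsection{Prescribing upper vertices}

The next lemma handles families of sets that can be split off one at a time.

\begin{lemma}
\label{lem:upper}
Let $z_0\in V$, $t\geq 0$, $M_1,\ldots,M_t\subseteq V$ and $z_1,\ldots,z_{t-1}\in V$.
Suppose that each $M_s$ contains $z_0,\ldots,z_{s-1}$ and at least two further elements, and that $z_s\notin M_s$ for $1\leq s<t$.
Let $G\subseteq V-z_0$ be a set of at least 17 elements that is disjoint from all~$M_s$.
Then for any distinct $g_1,\ldots,g_5\in G$, the prescription that all~$M_s$ are upper has type
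\[
  \any g_1g_2z_0g_3\to g_3g_4g_5\any.
\]
If $a,b,y\in V\setminus(G+z_0)$ are distinct and we also reserve the edge $(\{y\},\{a,y\})$, then the prescription has type $aby\any g_1g_2z_0g_3\to g_3g_4g_5\any$.
\end{lemma}

\begin{proof}
First consider the requirement that a single set~$M$ is upper, where $|M|\geq 2$, $M\cap G=\emptyset$, and the ground set contains at least 15 elements of~$G$.
Choose $p\in M$, an ordering~$\mu$ of $M-p$, and distinct elements $u,w,r,v$ of~$G$ in the ground set.
The 0-half at~$p$ is empty, so it has type $\any u\mu_1\to\mu v\any$.
The 1-half has type $\mu\any wr\to rv\any$, because the first vertex of a zigzag is upper.
By Lemma~\ref{lem:types}, the requirement has type
\begin{equation}
\label{eq:single}
  \any u\mu_1p\to prv\any.
\end{equation}
If the ground set contains at least 16 elements of~$G$, we can set one of them aside and pad with it.
This gives a type $\any u\mu_1pg\to gg'g''\any$, where $g,g',g''$ are any three of these elements.

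For $1\leq s\leq t$, consider the prescription that $M_s,\ldots,M_t$ are upper, after deleting $z_0,\ldots,z_{s-1}$ from them, on the ground set $V\setminus\{g_3,z_0,\ldots,z_{s-1}\}$.
We claim that it has a type $\any\sigma\to\tau\any$ in which each of $\sigma$ and~$\tau$ contains at most two elements of~$G$.
For $s=t$ this is~\eqref{eq:single}.
For $s<t$ we split at~$z_s$.
The 1-half has such a type by downward induction.
The 0-half concerns only~$M_s$, and we give it the padded type with $g,g',g''$ not occurring in the type of the 1-half.
Lemma~\ref{lem:types} proves the claim.

Now let $\any\sigma\to\tau\any$ be the type obtained for $s=1$.
If $t=0$, use a type from Lemma~\ref{lem:basic}(i) with entries in $G-g_3$ instead.
By permuting $G-g_3$, we may assume that $\sigma$ and~$\tau$ avoid $g_1,\ldots,g_5$.
On $V-g_3$, this is a type of the 1-half at~$z_0$.
By Lemma~\ref{lem:basic}, the 0-half has type $\lambda\any g_1g_2\to g_2g_4\any$, where $\lambda$ is empty or equal to $aby$, respectively.
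Lemma~\ref{lem:types} gives the type $\lambda\any g_1g_2z_0\to z_0\tau\any$, and padding with~$g_3$ completes the proof.
\end{proof}

\subsection{Reserving edges along a chain}

We now reserve many edges at once, all of them close to the chain of last vertices.
Let $\ell\geq 1$, let $x_1,\ldots,x_{\ell+1},b$ be distinct elements of~$V$, and put $C_j:=\{x_1,\ldots,x_j\}$.
Let $J\subseteq\{1,\ldots,\ell\}$.
For $j\in J$ let $P_j=\{a_j,y_j\}$ be a two-element subset of $V-b$, and put $P_j:=\emptyset$ for $j\notin J$.
We assume the following, where the undefined element $x_{\ell+2}$ is ignored throughout.
\begin{enumerate}[label=(H\arabic*)]
\item $P_j$ contains no $x_i$ with $i\leq j+2$.
\item Any two of the sets~$P_j$ are equal or disjoint, and $P_j\cap P_{j+1}=\emptyset$.
\item $G\subseteq V$ is a set of at least 19 elements that is disjoint from $C_{\ell+1}+b$ and from all~$P_j$.
\end{enumerate}
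The next lemma also allows further requirements in certain subcubes.
These will later accommodate the connectors near the top of the cube.

\begin{lemma}
\label{lem:chain}
Consider a prescription that consists of the following parts.
\begin{enumerate}[label=(\alph*)]
\item The edge $(C_j+y_j,\,C_j\cup P_j)$ is reserved for every $j\in J$.
\item There are requirements on supersets of~$C_{\ell+1}$ which, as a prescription on $V\setminus C_{\ell+1}$, have a type $\any\sigma\to\tau\any$ with $\sigma$ of length at most three.
\item For some indices $i\in J$, there are requirements on sets that contain $C_{i-1}\cup P_i+b$ but not~$x_i$.
As a prescription on $V\setminus(C_i\cup P_i+b)$, they have a type $\any\sigma'\to\tau'\any$ with no entry in $G\cup P_{i+1}\cup\{x_{i+1},x_{i+2}\}$.
\end{enumerate}
Then the prescription has a type $\any\sigma_1\to(x_1,\ldots,x_{\ell+1})\tau\any$, where all entries of~$\sigma_1$ lie in $G\cup P_1\cup\{x_1,x_2\}$.
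\end{lemma}

\begin{proof}
Put $\lambda_j:=a_jby_j$ for $j\in J$, and let $\lambda_j$ be empty otherwise.
For $1\leq i\leq\ell+1$, let $\cP_i$ consist of the requirements on supersets of~$C_{i-1}$, viewed as a prescription on $V\setminus C_{i-1}$.
We show by downward induction that $\cP_i$ has a type
\[
  \lambda_{i-1}\any\sigma_i\to(x_i,\ldots,x_{\ell+1})\tau\any,
\]
where the entries of~$\sigma_i$ lie in $G\cup P_i\cup\{x_i,x_{i+1}\}$ and at most five of them lie in~$G$.
The case $i=1$ is the lemma.

By~(H1), the 0-half of~$\cP_i$ at~$x_i$ consists of the following requirements:
\begin{itemize}
\item if $i-1\in J$, the edge $(\{y_{i-1}\},P_{i-1})$ is reserved;
\item if $i\in J$, the set~$P_i$ is upper;
\item for all $j\in J$ with $j>i$, the set $M_j:=\{x_{i+1},\ldots,x_j\}\cup P_j$ is upper;
\item the requirements from~(c) for the index~$i$, if there are any.
\end{itemize}
For $i=\ell+1$ only the first item can occur.
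By Lemma~\ref{lem:basic}, the 0-half then has a type $\lambda_\ell\any ur\to rv\any$ with $u,r,v\in G$ not occurring in~$\sigma$.
The 1-half is~(b), so Lemma~\ref{lem:types} applies with $\sigma_{\ell+1}=urx_{\ell+1}$.

Now let $i\leq\ell$.
If $i\in J$, put $a:=a_i$ and $y:=y_i$.
Otherwise let $a,y$ be two elements of~$G$ that do not occur in~$\sigma_{i+1}$.
Put $G':=G\setminus\{a,y\}$.
We cut the 0-half into five pieces according to the elements $a,b,y$, and claim that they have the following types.
The bullets stand for elements of~$G'$, which may be chosen freely as in Lemmas~\ref{lem:basic}(i) and~\ref{lem:upper}.
\[
\begin{array}{c|c|c|r@{\;\to\;}l}
\text{piece} & \text{present} & \text{absent} & \multicolumn{2}{c}{\text{type}} \\ \hline
1 & & a,y & \lambda_{i-1}\any\bu\bu\, x_{i+1}\bu & \bu\bu\bu\any \\
2 & y & a & \any\bu\bu\, x_{i+1}\bu & \bu\bu\bu\any \\
3 & a & b & y\any\bu\bu\, x_{i+1}\bu & \bu\bu\bu\any \\
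4 & a,b & y & \any\bu\bu & \bu\bu\any \\
5 & a,b,y & & \any\sigma' & \tau'\any
\end{array}
\]
Only the sets from~(c) contain~$b$.
So piece~4 is empty, and piece~5 is either given by~(c) or empty.
In the latter case we take the entries of $\sigma'$ and~$\tau'$ from~$G'$, avoiding~$\sigma_{i+1}$.

To pieces 1--3 we apply Lemma~\ref{lem:upper}.
Let $M_{j_1},\ldots,M_{j_t}$ with $j_1<\cdots<j_t$ be the sets~$M_j$ in one of these pieces.
Put $z_0:=x_{i+1}$ and $z_s:=x_{j_s+1}$ for $1\leq s<t$.
By~(H1), for $s\geq 1$ the element~$z_s$ is missing from~$M_{j_s}$, and it lies in all later sets.
In particular, it is not one of the elements that define the piece, and neither is~$z_0$.

We also need two further elements in each~$M_j$.
If $P_j\cap\{a,y\}=\emptyset$, we take the two elements of~$P_j$.
Otherwise (H2) gives $P_j=P_i$ and $j\geq i+2$.
Then $M_j$ is in piece~3, and we take $y$ and~$x_{i+2}$.
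The element $x_{i+2}$ is not among the~$z_s$, because $M_{i+1}$, if it is defined, does not contain~$a$.
So Lemma~\ref{lem:upper} applies.

The reserved edge is in piece~1 by~(H2), and it avoids~$x_{i+1}$ by~(H1).
It is covered by the second statement of Lemma~\ref{lem:upper}.
The set~$P_i$ appears in piece~3 as~$\{y\}$, and this set is upper whenever the system starts from an ordering that begins with~$y$.
This proves the table.

We choose the bullets for pieces $4,3,2,1$ in this order, each time avoiding all entries in the type of the piece with the next higher number.
Using Lemma~\ref{lem:types}, we combine pieces 4 and~5 at~$y$, then piece~3 with the result at~$b$, then pieces 1 and~2 at~$y$, and finally the two results at~$a$.
In the last step we have $\tau_0=y\,\bu\bu\bu$, and the type of the 1-half starts with $y\any\bu\bu\, x_{i+1}\bu\, b$, so the hypothesis of that lemma holds.
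Hence the 0-half of~$\cP_i$ has type
\[
  \lambda_{i-1}\any\bu\bu\, x_{i+1}\bu\, ya\to aby\tau'\any.
\]
The 1-half is~$\cP_{i+1}$.
The sequence $aby\tau'$ begins with~$\lambda_i$.
It has no entry in common with~$\sigma_{i+1}$, by (H1)--(H3), by~(c), and by our choices.
One more application of Lemma~\ref{lem:types} completes the induction, with $\sigma_i=\bu\bu\, x_{i+1}\bu\, yax_i$.
\end{proof}

\begin{lemma}
\label{lem:short}
If $|G|\geq 20$, then part~(a) of Lemma~\ref{lem:chain} on its own has a type $\any\sigma\to\tau\any$, where the entries of~$\sigma$ lie in $G\cup P_1\cup\{x_1,x_2\}$ and the entries of~$\tau$ lie in~$G$.
\end{lemma}

\begin{proof}
Set aside an element $g\in G$.
Apply Lemma~\ref{lem:chain} on $V-g$ without part~(c), giving the empty part~(b) a type with entries in $G-g$.
Then pad with~$g$.
\end{proof}

\section{The Felsner--Trotter conjecture}
\label{sec:main}

We first choose the two chains and the connectors.
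We then construct a system that leaves room for the connectors, and finally we assemble the Gray code.

\subsection{The two chains}

Let $n\geq 130$ and $N:=n-3$, and denote the elements of the ground set by $p,q,x_1,\ldots,x_N,c$.
As before, $C_j:=\{x_1,\ldots,x_j\}$.
Let $h$ be an integer such that both $h$ and $\tilde h:=n-1-h$ are at least~64.
All congruences in this section are modulo~2.

Let $\pi$ be obtained from $(p,q,x_1,\ldots,x_N,c)$ by exchanging the entries in positions $k$ and $k+1$ for every $k\not\equiv h$ with $3\leq k<h$.
Thus for $3\leq k\leq h$ we have
\begin{equation}
\label{eq:pi}
  \pi[k]=C_{k-2}+p+q\ \text{ if } k\equiv h, \qquad \pi_k=x_{k-1}\ \text{ if } k\not\equiv h.
\end{equation}

Every object defined from $x_1,\ldots,x_N$ and~$h$ has a \emph{mirror} version, marked by a tilde, which is defined in the same way from $\tilde x_i:=x_{N+1-i}$ and~$\tilde h$.
Mirroring twice gives back the original object, and everything we prove also holds for the mirror objects.
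We put $\omega:=\rev(\tilde\pi)$ and $G:=\{\tilde x_{11},\ldots,\tilde x_{30}\}$, so that $\tilde G=\{x_{11},\ldots,x_{30}\}$.
Note that $\tilde x_{\tilde h-1}=x_h$ and
\begin{equation}
\label{eq:omega}
  (\omega_1,\ldots,\omega_{h+1})=(c,x_1,\ldots,x_h).
\end{equation}
The dual of a system from~$\pi$ to~$\omega$ goes from~$\tilde\pi$ to~$\tilde\omega$.

\subsection{Connectors}

For $2\leq k\leq h$ we define a \emph{target}~$T_k$ in level~$k$ by
\[
  T_k:=\begin{cases}\pi[k] & \text{if } k\equiv h,\\ \pi[k+1]-d_k & \text{if } k\not\equiv h,\end{cases}
  \qquad\text{where}\quad
  d_k:=\begin{cases} p & \text{if } k\in\{5,8\},\\ q & \text{if } k=7,\\ \pi_k & \text{otherwise.}\end{cases}
\]
Let $3\leq k\leq h$ and write $j:=k-2$.
By~\eqref{eq:pi} we have $T_k=C_j+e_j+f_j$, where we may take $(e_j,f_j)=(p,q)$ unless $k\in\{5,7,8\}$ and $k\not\equiv h$.
In these exceptional cases we take $e_j\in\{p,q\}$ and $f_j=x_{j+1}$.

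Let $t_1<\cdots<t_{12}$ be the integers $t\equiv h$ with $40\leq t\leq 63$.
We call these positions \emph{special}.
The entries of~$\pi$ in special positions are among $x_{37},\ldots,x_{60}$.
For $1\leq j\leq h-2$ define $P_j=\{a_j,y_j\}$ by
\[
  (a_j,y_j):=\begin{cases}
  (\pi_{t_{2j}},\pi_{t_{2j-1}}) & \text{if } j\leq 6,\\
  (x_N,x_{N-1}) & \text{if } j\geq 7 \text{ and } j\not\equiv h,\\
  (p,q) & \text{if } j\geq 7 \text{ and } j\equiv h.
  \end{cases}
\]
The \emph{connector}~$R_k$ is the path obtained by adding~$C_j$ to all sets in the sequence
\[
  \{c,y_j\},\ \{c,y_j,a_j\},\ \{y_j,a_j\}
\]
in the third case, and to all sets in the sequence
\[
  \{c,y_j\},\ \{c,y_j,a_j\},\ \{y_j,a_j\},\ \{y_j,a_j,e_j\},\ \{y_j,e_j\},\ \{y_j,e_j,f_j\},\ \{e_j,f_j\}
\]
in the first two cases.
It alternates between levels $k$ and $k+1$ and ends at~$T_k$.
By~\eqref{eq:omega}, its first vertex is adjacent to $\omega[k-1]=C_j+c$.

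Let $\cP$ be the following prescription.
\begin{enumerate}[label=(P\arabic*)]
\item For every $k\not\equiv h$ with $2\leq k<h$, the edge between $\pi[k+1]$ and~$T_k$ lies on a zigzag.
\item For any three consecutive vertices $X\subset Y\supset Y-z$ of a connector, the sets $X$ and~$Y$ are omitted, and all facets of~$Y$ other than $X$ and $Y-z$ are upper.
\end{enumerate}
We say that the requirements in~(P2) \emph{belong to}~$z$, which is $c$, $a_j$ or~$y_j$.
All sets that they concern contain~$z$, and $z$ is their last element in the ordering~$\pi$.
After deleting~$z$, these requirements amount to reserving the edge $(X-z,Y-z)$.
Explicitly, this edge is
\begin{equation}
\label{eq:edges}
\begin{aligned}
  &(C_j+y_j,\ C_j+y_j+a_j) &&\text{for } z=c,\\
  &(C_j+y_j,\ C_j+y_j+e_j) &&\text{for } z=a_j,\\
  &(C_j+e_j,\ C_j+e_j+f_j) &&\text{for } z=y_j.
\end{aligned}
\end{equation}

\subsection{Construction of the system}

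We begin with the requirements of~$\cP$ that concern subsets of $\pi[h+1]$.
These are~(P1) and the requirements that belong to entries in special positions.

\begin{lemma}
\label{lem:bottom}
As a prescription on $\pi[h+1]$, these requirements have a type $\any\sigma\to\tau\any$, where $\sigma=(\pi_1,\ldots,\pi_{h+1})$ and $\tau$ has length three.
\end{lemma}

\begin{proof}
We start with the system~\eqref{eq:five}, reading $i$ as~$\pi_i$, and glue further systems to it at $\pi_6,\pi_7,\ldots,\pi_{h+1}$.
Let $\beta^t$ be the ordering to which the system on~$\pi[t]$ goes.
For $k\geq 5$, the zigzag on level~$k$ begins with the top zigzag of the system on $\pi[k+1]$.
Its first step therefore removes the last entry of~$\beta^{k+1}$, and (P1) holds for~$k$ if this entry is~$d_k$.
For $k=2,3,4$, the first step removes $\pi_k=d_k$, as can be seen in~\eqref{eq:five}.

By~\eqref{eq:six} and rows 6, 7 and~8 of Table~\ref{tab:rows}, we can obtain
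\[
  \beta^6=624351,\qquad \beta^7=7143526,\qquad \beta^8=86714352,\qquad \beta^9=923546781.
\]
For $t\geq 9$, row~$t$ of the table allows us to go from any ordering to the one with the first and last entry exchanged.
We use this for $9\leq t\leq 14$, so that $\beta^{t+1}$ ends with $\pi_8\pi_t$.
This gives~(P1) for all $k\leq 14$.
By Theorem~\ref{thm:flex}, we can then let $\beta^{16}$ be any ordering that begins with $\pi_{16}\pi_{14}\pi_7$.

For $17\leq t\leq h+1$ we continue with Lemma~\ref{lem:types}.
If $t$ is not special, then the 1-half at~$\pi_t$ is empty, and we give it the type
\begin{equation}
\label{eq:ordinary}
  \any\pi_8\pi_{t-2}\to\pi_{t-2}\pi_7\any.
\end{equation}
If $t$ is special, then the 1-half at~$\pi_t$ reserves a single edge from~\eqref{eq:edges}, with $j\leq 6$.
We apply Lemma~\ref{lem:short} on $\pi[t-1]$ with $J=\{j\}$, the sequence $x_1,\ldots,x_j,x_9$, the element $b=x_{10}$ and the set~$\tilde G$.
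This gives a type $\any\sigma\to\tau\any$ where $\sigma$ has its entries in $\tilde G\cup\{x_1,x_2,x_9,p,q,y_1\}$ and $\tau$ has its entries in~$\tilde G$.

It remains to check the disjointness condition of Lemma~\ref{lem:types} at~$\pi_t$.
If $t-1$ is not special, then $\tau_0=\pi_{t-1}\pi_{t-3}\pi_7$, which avoids $\pi_8$ and~$\pi_{t-2}$.
For special~$t$ it also avoids~$\sigma$, because $\pi_7\in\{x_4,x_6\}$, and because $\pi_{t-1}$ and~$\pi_{t-3}$ are elements~$x_i$ with $i\geq 36$ in positions that are not special.
If $t-1$ is special, then $t$ is not.
In this case $\tau_0$ consists of~$\pi_{t-1}$ and elements of~$\tilde G$, so it avoids $\pi_8$ and~$\pi_{t-2}$.

Let $15\leq k<h$ and $k\not\equiv h$.
Then $k+2$ is not special, so by~\eqref{eq:ordinary} the ordering $\beta^{k+1}$ ends with $\pi_k=d_k$.
Hence (P1) holds.
Finally, $h+1$ is not special, so we end with $\tau=\pi_{h+1}\pi_{h-1}\pi_7$.
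\end{proof}

Let $\cF$ be the union of~$\cP$ and the dual of~$\tilde\cP$.
The dual of~$\cF$ is then~$\tilde\cF$.

\begin{lemma}
\label{lem:system}
There is a system from~$\pi$ to~$\omega$ that realizes~$\cF$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:chain} to the 1-half of~$\cF$ at~$c$, with $\ell=h-2$, $J=\{1,\ldots,\ell\}$, $b=x_h$, the pairs~$P_j$ and the set~$G$.
Conditions (H1)--(H3) are immediate from the definitions.
The requirements in this half are of three kinds, which match the three parts of that lemma.

The requirements of~$\cP$ that belong to~$c$ form part~(a), by~\eqref{eq:edges}.

Next, consider the requirements of~$\tilde\cP$ on subsets of $\tilde\pi[\tilde h+1]$.
Their duals concern supersets of $\omega[h]=C_{h-1}+c$.
By Lemma~\ref{lem:bottom} and duality, they have a type $\any\sigma\to(\omega_{h+1},\ldots,\omega_n)\any$ with $\sigma$ of length three.
They form part~(b).

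Finally, consider the requirements of~$\tilde\cP$ that belong to~$x_i$, where $x_i$ is $x_1=\tilde x_N$ or $x_2=\tilde x_{N-1}$.
They concern sets that contain~$x_i$, avoid~$C_{i-1}$, and are contained in $\{x_1,x_2,p,q\}\cup\{x_{h+2},\ldots,x_N\}$.
The complements of these sets contain $c$ and $C_{i-1}\cup P_i+b$, but not~$x_i$, as required for part~(c).
To find a type, delete $c$ and $C_i\cup P_i+b$ from the ground set.
By~\eqref{eq:edges}, the requirements then reserve the edges
\[
  (\tilde C_j+x_2,\ \tilde C_j+x_2+p)\ \text{ if } i=1, \qquad (\tilde C_j+p,\ \tilde C_j+p+q)\ \text{ if } i=2,
\]
for all $j\not\equiv\tilde h$ with $7\leq j\leq\tilde h-3$.
No two of these indices are consecutive.
So Lemma~\ref{lem:short} applies with the sequence $\tilde x_1,\ldots,\tilde x_{\tilde h-2}$, with $x_{10}$ in the role of~$b$, and with the set~$\tilde G$.
It gives a type with all entries in $\tilde G\cup\{\tilde x_1,\tilde x_2\}$, and the dual type has the same entries.
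They avoid $G\cup P_{i+1}\cup\{x_{i+1},x_{i+2}\}$, so the duals of these requirements form part~(c).

By Lemma~\ref{lem:chain} and~\eqref{eq:omega}, the 1-half of~$\cF$ at~$c$ has a type $\any\sigma_1\to(\omega_2,\ldots,\omega_n)\any$, where the entries of~$\sigma_1$ lie in $G\cup P_1\cup\{x_1,x_2\}$.
The 0-half of~$\cF$ is the dual of the 1-half of~$\tilde\cF$.
It therefore has a type $\any(\pi_1,\ldots,\pi_{n-1})\to\tau_0\any$, where the entries of~$\tau_0$ lie in $\tilde G\cup\tilde P_1\cup\{\tilde x_1,\tilde x_2\}$.
These two sets of entries are disjoint, since $N\geq 127$.
Lemma~\ref{lem:types} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to insert the connectors between the zigzags.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z_0,\ldots,Z_{n-1}$ be the system from Lemma~\ref{lem:system}.
For $2\leq k<h$ and $k\not\equiv h$, the first two vertices of~$Z_k$ are $T_{k+1}$ and~$T_k$, by~(P1).
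Let $Z_k^-$ be obtained by deleting them.
For $k\equiv h$ put $Z_k^-:=Z_k$.
In both cases, the first vertex of~$Z_k^-$ is adjacent to~$T_k$, and its last vertex is~$\omega[k]$.

We have $Z_0=(\{p\},\emptyset)$, and $\rev(Z_1)$ leads from~$\{c\}$ to~$\{p,q\}$.
Define the path
\[
  I:=\begin{cases}
  \big(\emptyset,\ \rev(Z_1),\ \{p\},\ T_2\big) & \text{if $h$ is odd, where } T_2=\{p,x_1\},\\
  \big(\{p\},\ \emptyset,\ \rev(Z_1)\big) & \text{if $h$ is even, where } T_2=\{p,q\}.
  \end{cases}
\]
It ends at~$T_2$.
It satisfies~\eqref{eq:op}, because every 2-set on~$Z_1$ other than the first is the union of its two neighbors.
Put
\[
  W:=\big(I,\ Z_2^-,\ R_3,\ Z_3^-,\ R_4,\ \ldots,\ Z_{h-1}^-,\ R_h\big).
\]
The dual system realizes~$\tilde\cF$, and we define $\tilde W$ from it in the same way.
Its zigzag on level~$\tilde h$ is the dual of~$Z_h$.
Let $\Gamma$ be the concatenation of~$W$, of~$Z_h$, and of the dual of~$\tilde W$.
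Consecutive sets of~$\Gamma$ are adjacent.
We choose $h:=65$, so that $\tilde h\geq 64$ and $\Gamma$ starts with~$\emptyset$.

The sequence~$\Gamma$ contains every vertex of the zigzags once.
Its remaining entries are the sets omitted by~$\cF$, and we check that they are distinct.
Two connectors share a level only if they are consecutive, say $R_k$ and~$R_{k+1}$, and we write $j=k-2$.
If $j\geq 7$, then $x_{j+1}$ lies in all omitted vertices of~$R_{k+1}$ and in none of~$R_k$.
If $j\leq 6$, then $y_j$ lies in all omitted vertices of~$R_k$ and in none of~$R_{k+1}$.
Moreover, $x_h$ lies in no vertex of any~$R_k$, and in all vertices of the duals of the mirror connectors.
So $\Gamma$ is a Gray code.

To verify~\eqref{eq:op}, we assign a \emph{rank} to each vertex.
In~$I$, the vertices up to and including~$\emptyset$ have rank~0 and the others have rank~1.
The vertices of $R_k$ and~$Z_k^-$ have rank~$k$.
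The complement of a vertex of rank~$k$ in~$\tilde W$ has rank $n-1-k$.
The rank never decreases along~$\Gamma$, and a vertex of rank~$k$ lies in level $k$ or $k+1$.

Suppose that $X\subsetneq Y$ and that $X$ comes after~$Y$.
Then $X$ and~$Y$ have the same rank~$k$, and $X$ is a facet of~$Y$.
We must show that $X$ immediately follows~$Y$.
For $k\leq 1$ this holds because $I$ satisfies~\eqref{eq:op}, and for $k\geq n-2$ it holds by duality.
If neither set lies on a connector or on the dual of a mirror connector, then it holds by the definition of a zigzag.

Among the vertices of rank~$k$, those of a connector come first and those of a dual mirror connector come last.
So in the remaining cases $Y$ lies on~$R_k$, or $X$ lies on the dual of a mirror connector.
By duality we may assume the former.
Let $Y-z$ be the successor of~$Y$.
If $X\neq Y-z$, then $z\in X$, and $X$ is an upper vertex of~$Z_{k-1}$ by~(P2).
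Since $z\notin\pi[k]$, the set~$X$ is not the first vertex of~$Z_{k-1}$.
Hence $X$ lies on~$Z_{k-1}^-$ and has rank $k-1$, a contradiction.
This proves~\eqref{eq:op}, and so $\Gamma$ is order-preserving.
\end{proof}

\section{Open problems}
\label{sec:open}

The following questions remain.

\begin{itemize}
\item Does Conjecture~F hold in the remaining dimensions below~130?
A more economical choice of the auxiliary elements should lower the bound.
Closing the gap seems to require a new idea, since our method relies on subcubes of dimension at least~12.

\item For which pairs of orderings is there a complete system?
The condition $\omega_2\neq\pi_{m-1}$ in Theorem~\ref{thm:flex} is not necessary for $m=6$, as \eqref{eq:six} shows.

\item Can an order-preserving Gray code be generated in constant time per set, using space polynomial in~$n$?
\end{itemize}

\end{document}
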